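# Exact multifractal scaling of cloud base height from a monofractal saturation field

Claude

*Autonomous unpublished manuscript*

## Abstract

Ceilometer records of stratus cloud base height (CBH) are multi-affine, and their spectral exponent lies well below the Kolmogorov value 5/3. We derive both properties from a model in which the CBH is the lowest saturated point of each air column. The supersaturation is a linear mean profile plus a monofractal field with exponents $H$ in time and $V$ in height. At short lags we prove that the structure function exponents are $H\min(q/V,1)$, the spectral exponent is $\beta=1+H$, the detrended fluctuation exponent is $\alpha=H/2$, and the intermittency parameter is $C_1=H$. Almost every record has the Hausdorff singularity spectrum $h(\gamma)=1-H+V\gamma$ for $0\le\gamma\le H/V$. A monofractal regime follows at long lags. The classical value $H=1/3$ gives $\beta=4/3$, $\alpha=1/6$ and $h(0)=2/3$, against reported values of 1.33, 0.18 and 0.70. The reported low-order exponents are not reproduced.

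## I. Introduction

The lower boundary of a stratus cloud helps to set its thickness and its radiative effect. It is also easy to monitor from the ground. To learn about boundary layer turbulence from such records, one needs to know how the scaling of the turbulence is transmitted to the cloud base.

Ivanova *et al.* [1] analyzed a 60-hour continental record. They found non-Gaussian increments, a spectral exponent between 1.33 and 1.46, two scaling ranges, and a hierarchy of local exponents extending down to zero. Related analyses are in Refs. [2,3]. These exponents were fitted, and their relation to the underlying fields was left open.

Gaussian descriptions of saturation are standard in cloud modeling [4]. If the base height is a linear function of a turbulent scalar, however, it inherits the exponent 5/3. In interface physics, discontinuities and the removal of overhangs are known to produce multi-affinity, mostly from simulations or from surfaces with prescribed steps [5–7]. The sign of a Kolmogorov signal is known to have spectral exponent 4/3 [8], and the jumps of Lévy processes give linear singularity spectra [9]. For a single fractional Brownian profile, the persistence exponent and the dimension of the record set are known [10,11]. None of these results describes how a first-passage height varies from one column to the next.

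We solve that problem for a class of rough fields. Every type of exponent measured in Ref. [1] is obtained in closed form, with matching upper and lower bounds. The curve $h(\gamma)$ is computed as a Hausdorff dimension, without assuming the Legendre formula. To our knowledge these results are new.

## II. Scaling

Throughout, $y(t)$ is a stationary signal and $\Delta y=y(\tau)-y(0)$. Averages are ensemble averages.

### A. Power spectral density

Let $S(df)$ be the spectral measure, and let $N(f)$ be the variance carried by frequencies of modulus above $f$. We define $\beta$ by the cumulative law $N(f)\sim f^{1-\beta}$.

### B. DFA method

Detrended fluctuation analysis (DFA) uses
$$F^2(\mu)=\min_{a,b}\frac1\mu\int_0^\mu (y(t)-a-bt)^2dt,\qquad \mathbb EF^2(\mu)\sim\mu^{2\alpha}.$$

### C. Multifractal aspects

The structure functions are $S_q(\tau)=\mathbb E|\Delta y|^q\sim\tau^{\zeta(q)}$, and $H_1=\zeta(1)$. For a sampling step $\tau$, put $t_i=i\tau$ and $\Delta_i=|y(t_{i+1})-y(t_i)|$. The singular measure is
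$$\varepsilon_r=\frac1{rS_1(\tau)}\sum_{i=0}^{r-1}\Delta_i,\qquad \mathbb E\varepsilon_r^q\sim(r\tau)^{-K(q)}.$$
It defines $D(q)=1-K(q)/(q-1)$ and $C_1=K'(1)$.

### D. Hierarchy of exponents $h(\gamma)$

The local exponent is
$$\gamma(t)=\liminf_{r\to0}\frac{\log \operatorname{osc}(y;[t-r,t+r])}{\log r},$$
where osc denotes supremum minus infimum. We let $h(\gamma)$ be the Hausdorff dimension of $\{t:\gamma(t)=\gamma\}$.

## III. Model and model analysis

### A. The model and its exponents

Let the supersaturation above the instrument be $\Gamma z+X(t,z)$, with $\Gamma>0$. The increments of $X$ have size $\sigma_t|\Delta t|^H$ in time and $\sigma_z|\Delta z|^V$ in height, where $0<H,V<1$. Fluctuations dominate the mean gradient below the scales
$$L_*=(\sigma_z/\Gamma)^{1/(1-V)},\qquad T_*=(\Gamma L_*/\sigma_t)^{1/H}.$$
We choose units with $L_*=T_*=\Gamma=1$ and define
$$s(t,z)=z+X(t,z),\qquad y_a(t)=\min\{z:s(t,z)\ge a\}.$$
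The CBH is $y=y_0$.

Precisely, we assume that $X=G+Y$. Here $G$ is a centered stationary Gaussian field on $\mathbb R^2$ whose spectral density $g$ obeys
$$C_0^{-1}\le g(\omega,k)\,(\kappa+|\omega|^H+|k|^V)^{2+Q}\le C_0,\qquad Q=\frac1H+\frac1V. \tag{1}$$
The parameter $0<\kappa\le1$ sets the outer time scale $\kappa^{-1/H}$. The field $Y$ may be zero and need not be Gaussian. It is continuous, stationary, square integrable and independent of $G$, with
$$\mathbb P\big(|Y(p)-Y(p')|>x\varrho\big)\le2e^{-x^2/C_0},\qquad \varrho=|t-t'|^H+|z-z'|^V, \tag{2}$$
for $p=(t,z)$ and $p'=(t',z')$.

The case $H=V=1/3$ includes the von Kármán spectrum. The pair $H=1/3$, $V=3/5$ corresponds to the stratified scaling of Ref. [12].

Constants $c,C$ may change from line to line. We write $\Lambda$ for the logarithm of the inverse of the smallest scale in an estimate. The notation $A\lesssim B$ means $A\le C\Lambda^CB$, and $\approx$ means that this holds in both directions.

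**Theorem.** *There is $\lambda_0>0$ such that (a)–(d) hold for small $\tau$, with $\Lambda=\log(1/\tau)$.*

**(a)** $\mathbb P(|\Delta y|>\lambda)\approx\tau^H\lambda^{-V}$ *for* $\tau^{H/V}\le\lambda\le\lambda_0$.

**(b)** $S_q(\tau)\approx\tau^{H\min(q/V,1)}$ *for every* $q>0$.

**(c)** $N(1/\tau)\approx\mathbb EF^2(\tau)\approx\tau^H$. *Thus $\beta=1+H$ and $\alpha=H/2$.*

**(d)** $\mathbb E\varepsilon_r^q\approx(r\tau)^{-H(q-1)}$ *for $V\le q\le2$ and $r\tau\le1$. Thus $D(q)=1-H$ in this range, and $C_1=H$.*

*Moreover:*

**(e)** *Almost surely, for all $\gamma\in[0,H/V]$ simultaneously and in every open time interval,*
$$h(\gamma)=1-H+V\gamma .$$
*No other local exponent occurs.*

**(f)** *For every $q>0$ there is $\tau_1$ such that $c\tau^{qH}\le S_q(\tau)\le C\tau^{qH}$ for $\tau_1\le\tau\le\kappa^{-1/H}$.*

*The constants depend only on $H,V,C_0,q$.*

### B. Properties of a single column

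Introduce the running maximum $M(t,z)=\max_{z'\le z}s(t,z')$. Then
$$y_a(t)\le z\iff M(t,z)\ge a .$$
Define the rise and the deficit by
$$w_\ell(z)=M(0,z)-M(0,z-\ell),\qquad d=M(0,0)-s(0,0).$$
Let $Z_t\le0$ be the highest point at which $M(t,0)$ is attained.

**Regularity.** The set $\{|\omega|^H+|k|^V\le x\}$ has area proportional to $x^Q$. By (1), a time increment of $G$ therefore has variance at most
$$C\int_0^\infty\min(1,\tau^2x^{2/H})x^{-3}dx\le C\tau^{2H}.$$
Height increments are treated likewise, so $X$ satisfies a bound of the form (2). Standard chaining for sub-Gaussian increments [13] gives a random $\Xi\ge1$ with $\mathbb Ee^{c\Xi^2}\le C$ and
$$|X(p)-X(p')|\le\Xi\,\varrho\sqrt{\log(2+\varrho^{-1}+|p|+|p'|)}\quad\text{for all }p,p'. \tag{3}$$

Since $V<1$, the mean profile dominates at large $|z|$. Thus $y_a$ is locally bounded and $M$ is continuous. Two further consequences hold for times in $[0,1]$:

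- Every maximizer defining $M(t,z)$ has modulus at most $(1+|z|+\Xi)^C$.
- If $|y_a|\le1$ at one time, then $|y_a|\le(1+\Xi)^C$ at all these times.

Call $\{\Xi\le\Lambda\}$ the *regular event*. On it, for large $\Lambda$ and within $[0,1]\times[-\Lambda^C,\Lambda^C]$,
$$s\text{ and }M\text{ vary by at most }\Lambda^2u\text{ on boxes of sides }u^{1/H}\times u^{1/V}, \tag{4}$$
provided $e^{-C\Lambda}\le u\le1$. The complementary event contributes $O(e^{-c\Lambda^2})$ to the mean of any quantity bounded by a power of $1+\Xi$. Such terms are smaller than every power of the scale, and we omit them.

**Averaging over levels.** By stationarity in $z$, the path $y_a-a$ has the law of $y$. Let $\Psi\ge0$ be a path functional unchanged by adding constants. Let the *anchor* $e$ satisfy $e(y+c)=e(y)+c$. Fubini's theorem gives
$$\ell\,\mathbb E\Psi(y)=\mathbb E\int \Psi(y_a)\,\mathbf 1\{-\ell<e(y_a)\le0\}\,da. \tag{5}$$
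Taking $\Psi=1$ and $e(y)=y(0)$ yields $\mathbb Ew_\ell(0)=\ell$. Similarly, if $U(z)\ge0$ is a fixed functional of the field $X$ shifted by $z$, then for every interval $I$,
$$\mathbb E\int U(z)\mathbf 1\{M(0,z)\in I\}\,dz=|I|\,\mathbb EU(0). \tag{6}$$

**Local modes.** For smooth compactly supported $\phi(t,z)=\int e^{i(\omega t+kz)}\hat\phi\,d\omega\,dk$, put $\|\phi\|^2=\int|\hat\phi|^2/g$. Suppose that $\sum_i\|\phi_i\|^2\le1$. By Cauchy–Schwarz, the covariance of $G$ minus $\sum_i\phi_i\otimes\phi_i$ is positive semidefinite. We may therefore realize $X$ as
$$X=X'+\sum_i\xi_i\phi_i, \tag{7}$$
with independent standard normal $\xi_i$ that are independent of the continuous field $X'$.

Fix a smooth $0\le\psi\le1$ that equals 1 on $[-\frac12,\frac12]$ and is supported in $(-1,1)$. For $u\le1$, a *bump of size $u$* is a translate of
$$c_1u\,\psi(t/u^{1/H})\,\psi(z/u^{1/V}).$$
Its squared norm is at most
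$$C_0c_1^2\int|\hat\psi(\omega)\hat\psi(k)|^2(u+|\omega|^H+|k|^V)^{2+Q}d\omega\,dk .$$
We fix $c_1$ so that this is at most 1.

Below, $\varphi$ is the standard normal density and $\bar\Phi$ its upper tail. We use the Mills bound $\varphi(\theta)\le(1+\theta_+)\bar\Phi(\theta)$.

The first lemma is an analogue of Molchan's persistence bound [10].

**Lemma 1.** *For small $\delta$ and $\ell$, we have $\mathbb P(d\le\delta)\lesssim\delta^{1/V-1}$ and $\mathbb P(Z_t\ge-\ell)\lesssim\ell^{1-V}$.*

*Proof.* Use (7) with one bump of size $u=2\Lambda\delta/c_1$ at the origin, and put $\lambda=u^{1/V}$. The value $M(0,-\lambda)$ does not depend on $\xi$. Hence
$$\{d\le\delta\}\subset\{M(0,-\lambda)-s(0,0)\le\delta\}=\{\xi\ge\theta\},$$
where $\theta$ depends only on $X'$.

If $\xi\ge\theta+1/\Lambda$, then $w_\lambda(0)\ge\delta$. For $\theta\le\Lambda$, the Mills bound gives $\bar\Phi(\theta+1/\Lambda)\ge e^{-3}\bar\Phi(\theta)$. Therefore
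$$\lambda=\mathbb Ew_\lambda(0)\ge e^{-3}\delta\,[\mathbb P(d\le\delta)-\bar\Phi(\Lambda)],$$
which is the first claim. On the regular event, $Z_0\ge-\ell$ implies $d\le\Lambda^2\ell^V$. This gives the second. ∎

The next lemma shows that the maxima of two columns are rarely much closer than $\tau^H$. Related inequalities for a single Gaussian maximum are in Ref. [14].

**Lemma 2.** *Let $0<\tau=|t-t'|\le1$. For all $z'$, all $x,\ell>0$ and any $\Lambda\ge1$,*
$$\mathbb P\big(Z_t\ge-\ell,\ |M(t,0)-M(t',z')|\le x\big)\le\frac{Cx}{\tau^H}\Big[\Lambda\,\mathbb P(Z_t\ge-\ell)+(1+\ell\tau^{-H/V})e^{-\Lambda^2/2}\Big].$$
*For small $\ell$ the right side is $\lesssim x\tau^{-H}\ell^{1-V}$, with $\Lambda=\log(1/\min(\tau,\ell))$, uniformly in $x$.*

*Proof.* Partition $[-\ell,0]$ into at most $1+\ell\tau^{-H/V}$ intervals $I$ of length at most $\tau^{H/V}$. For each $I$, use a bump of size $\tau^H$ that takes its maximal value on $\{t\}\times I$. It vanishes in column $t'$.

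Condition on $X'$. If $Z_t\in I$ for one value of $\xi$, increasing $\xi$ raises that point at least as much as any other point. Thus $Z_t$ stays fixed. It follows that $\{Z_t\in I\}$ is a half-line in $\xi$, with some endpoint $\theta\in[-\infty,\infty]$. On this half-line, $M(t,0)-M(t',z')$ is affine in $\xi$ with slope $c_1\tau^H$.

The conditional probability that $Z_t\in I$ and the difference has modulus at most $x$ is therefore bounded by
$$\frac{2x}{c_1\tau^H}\sup_{v\ge\theta}\varphi(v)\le\frac{2x}{c_1\tau^H}\big[(1+\Lambda)\bar\Phi(\theta)+\varphi(\Lambda)\big].$$
Now $\mathbb E\bar\Phi(\theta)=\mathbb P(Z_t\in I)$. Sum over $I$ and apply Lemma 1. ∎

We now identify the structures that make the CBH jump. For small $\ell$ and a constant $A$, put
$$\Lambda=\log(1/\ell),\qquad\delta=\ell^V\Lambda^{-A},\qquad T^H=\lambda^V=\delta\Lambda^{-3}. \tag{8}$$
Write $w=w_\ell$ and $m(t)=M(t,z)$ for $t\in[0,T]$. Call $z$ a *ledge* if $w(z)\le\Lambda^2\ell^V$, if $|m(t)-m(0)|\le\delta$ throughout $[0,T]$, and if for all $t\in[0,T]$ and all $a$ in the range of $m$,
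$$\begin{cases}z-\ell<y_a(t)\le z&\text{when }m(t)\ge a,\\ y_a(t)>z+\lambda&\text{when }m(t)<a.\end{cases} \tag{9}$$
Physically, a ledge is a barely saturated patch with clear air just above it. If 0 is a ledge, taking $a=m(t)$ shows that $Z_t>-\ell$ for every $t\in[0,T]$.

**Lemma 3.** *The constant $A$ can be fixed so that, for small $\ell$,*
$$\mathbb E[w(0);\,0\text{ is not a ledge}]\le\ell/\Lambda .$$
*Consequently $\mathbb P(0\text{ is a ledge})\gtrsim\ell^{1-V}$.*

*Proof.* Suppose that the regular event holds, that $w(0)>\delta$ and that $d>\delta$. By (4), $m$ stays within $\delta/4$ of $m(0)$. Also, $M(t,-\ell)$ for $t\in[0,T]$ and $s$ on $[0,T]\times[0,\lambda]$ stay below $m(0)-3\delta/4$. Hence 0 is a ledge.

By Lemma 1, the remaining cases contribute at most
$$\delta\,\mathbb P(w(0)>0)+\Lambda^2\ell^V\mathbb P(d\le\delta)\lesssim\ell\big(\Lambda^{-A}+\Lambda^{-A(1/V-1)}\big).$$
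The hidden power of $\Lambda$ does not depend on $A$, so a large $A$ suffices. The last claim follows from $\mathbb Ew(0)=\ell$ and the bound on $w$ at a ledge. ∎

### C. Increment distribution and structure functions

Let $\Omega(\tau)=\operatorname{osc}(y;[0,\tau])$. We first show that
$$\mathbb P(\Omega(\tau)>\ell)\lesssim\tau^H\ell^{-V},\qquad 0<\ell\le1. \tag{10}$$
We may assume $\ell\ge\tau^{H/V}$. Let $\overline M(z)$ and $\underline M(z)$ be the maximum and minimum of $M(t,z)$ over $t\in[0,\tau]$. Apply (5) with the anchor $\min_{[0,\tau]}y$.

A level whose anchor lies in $(-\ell,0]$ and whose oscillation exceeds $\ell$ must satisfy
$$\max\{\underline M(0),\overline M(-\ell)\}<a\le\overline M(0).$$
On the regular event, these levels have measure at most $\Lambda^2\tau^H$. They exist only if $\overline M(0)$ is attained in $[0,\tau]\times(-\ell,0]$, which forces $d\le\Lambda^2\ell^V$. Lemma 1 bounds the right side of (5) by $\tau^H\ell^{1-V}$, up to logarithms. This proves (10).

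For the lower bound, take a small $\lambda$, choose $\ell$ by (8), and let $\tau\le T=\lambda^{V/H}$. Put $\mathcal D=|M(\tau,0)-M(0,0)|$. If 0 is a ledge, every level strictly between these two maxima satisfies
$$|y_a(\tau)-y_a(0)|>\lambda,\qquad \min\{y_a(0),y_a(\tau)\}\in(-\ell,0].$$
By (5), for any $x>0$,
$$\ell\,\mathbb P(|\Delta y|>\lambda)\ge x\,\big[\mathbb P(0\text{ is a ledge})-\mathbb P(Z_0\ge-\ell,\ \mathcal D\le x)\big].$$
Choose $x=\tau^H/\log^C(1/\tau)$ with $C$ large. Lemmas 2 and 3 make the bracket $\gtrsim\ell^{1-V}$. Since $\ell\approx\lambda$, part (a) follows.

The lower bounds in (b) come from (a) at $\lambda=\tau^{H/V}$ and at $\lambda=\lambda_0$. For the upper bounds, (5) with $\ell=1$ and the consequences of (3) show that values $\Omega>\Lambda^C$ contribute negligibly to each moment. Then (10) gives
$$S_q(\tau)\lesssim\tau^{qH/V}+\tau^H\int_{\tau^{H/V}}^1\ell^{q-V-1}d\ell+\tau^H\lesssim\tau^{H\min(q/V,1)}.$$
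This proves (b).

### D. Spectral and DFA exponents

By (3), $y$ has finite variance, and by (b) it is mean-square continuous. Hence
$$S_2(\tau)=2\int(1-\cos2\pi f'\tau)\,S(df').$$
Averaging over $\tau\in[0,1/f]$ gives $N(f)\le f\int_0^{1/f}S_2\lesssim f^{-H}$. Averaging over $[0,1]$ bounds $\int_{|f'|\le1}f'^2S(df')$.

Splitting the spectral integral at $f$ now gives
$$S_2(\tau)\le4N(f)+C\tau^2f^{2-H}\log^Cf .$$
Take $\tau=1/(f\log^{C'}f)$ with $C'$ large. By (b), the last term is then less than $S_2(\tau)/2$. Thus $N(f)\gtrsim f^{-H}$.

For DFA, $\mathbb EF^2(\mu)=\int j(f\mu)S(df)$, where $j(x)$ is the squared $L^2[0,1]$ distance of $e^{2\pi ixt}$ from the affine functions. Since $j(x)\to1$ as $|x|\to\infty$,
$$\tfrac12N(C/\mu)\le\mathbb EF^2(\mu)\le\frac1\mu\int_0^\mu S_2(t)\,dt .$$
The upper bound uses the constant $y(0)$ as a trial trend. This proves (c).

### E. Generalized dimensions

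Put $\rho=r\tau$ and $x=\Lambda^2\tau^H$. We bound the moments of orders 2 and $V$.

Use (5) with $\ell=1$ and anchor $y(0)$. On the regular event, any height $z$ between $y_a(t_i)$ and $y_a(t_{i+1})$ has $|z|\le\Lambda^C$ and $|M(t_i,z)-a|\le x$. Integrating first over $a$ gives, for $i\ne j$,
$$\mathbb E\Delta_i\Delta_j\lesssim x\iint_{|z|,|z'|\le\Lambda^C}\mathbb P\big(|M(t_i,z)-M(t_j,z')|\le2x\big)\,dz\,dz'\lesssim\frac{\tau^{2H}}{|t_i-t_j|^H}.$$
The last step uses stationarity and Lemma 2 with $\ell=\Lambda^C$, since deeper maximizers have negligible probability. As $S_1\approx S_2\approx\tau^H$, summation yields
$$\mathbb E\varepsilon_r^2\lesssim\rho^{-H}. \tag{11}$$

Next, split $\varepsilon_r$ into $O(\Lambda)$ parts according to the sizes of the $\Delta_i$, and use (10).

- Sizes at most $\ell_0=\rho^{H/V}$ give a part with mean $\lesssim\ell_0^{1-V}$.
- Sizes in a dyadic class $(\ell,2\ell]$, with $\ell_0\le\ell\le1$, give a part with mean $\lesssim\ell^{1-V}$. It is nonzero only if $\Omega(\rho)>\ell$, which has probability $\lesssim\rho^H\ell^{-V}$.
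- The remaining sizes exceed 1. Their part has mean at most 1 and is nonzero with probability $\lesssim\rho^H$.

For $W\ge0$, Hölder's inequality gives $\mathbb EW^V\le(\mathbb EW)^V\mathbb P(W>0)^{1-V}$. This is $\lesssim\rho^{H(1-V)}$ for each part. By subadditivity of the $V$th power,
$$\mathbb E\varepsilon_r^V\lesssim\rho^{H(1-V)}. \tag{12}$$

The function $q\mapsto\log\mathbb E\varepsilon_r^q$ is convex and vanishes at $q=1$. Interpolating (11) and (12) gives the upper bound in (d). For the lower bound, interpolate the first moment between $q$ and $V$ if $q>1$, and between $q$ and 2 if $q<1$. This proves (d).

### F. The $h(\gamma)$ curve

**Upper bound.** Let $\gamma<\gamma'<H/V$. If $\gamma(t)\le\gamma$, then for infinitely many $n$ the point $t$ lies in an interval $[(k-1)2^{-n},(k+2)2^{-n}]$ on which the oscillation exceeds $2^{-n\gamma'}$. By (10), the mean number of such intervals in a bounded time range is $\lesssim2^{n(1-H+V\gamma')}$. Using them as covers, and letting $\gamma'$ run through the rationals, we obtain almost surely
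$$\dim\{t:\gamma(t)\le\gamma\}\le1-H+V\gamma\quad\text{for all }\gamma\in[0,H/V). \tag{13}$$

**No exponent exceeds $H/V$.** Suppose that $\gamma(t_0)>H/V$. Since $s(t,y(t))=0$, Eq. (3) gives $|s(t,y(t_0))|\le|t-t_0|^{H+2\eta}$ near $t_0$, for some rational $\eta\in(0,1)$. Fix $n$. For all small $r$, a grid of mesh $r^C$ then contains a nearby point $(t',z')$ with
$$|s(t'+ir,z')|\le r^{H+\eta},\qquad i=1,\dots,n.$$
The exponent $C$ does not depend on $n$.

Apply (7) with bumps of size $r^H$ at these $n$ points, each divided by $\sqrt n$. The probability for a given grid point is at most $C_nr^{n\eta}$. For large $n$, the union bound over a bounded region tends to zero with $r$. Hence no such $t_0$ exists. Together with (13), this shows that $\gamma(t)=H/V$ for almost every $t$, so $h(H/V)=1$.

**Lower bound.** Write $I_\sigma(\nu)=\iint|t-t'|^{-\sigma}d\nu\,d\nu$. The capacity $\operatorname{Cap}J$ of a compact set $J$ is the supremum of $1/I_\sigma(\nu)$ over probability measures on $J$. We use two standard facts [15]. Capacity is continuous along decreasing sequences of compact sets. A measure of finite $\sigma$-energy gives no mass to sets of dimension below $\sigma$.

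Fix $0<\sigma<1-H$ and use the scales (8), with $\ell\to0$. Constants may now depend on $\sigma$.

*Step 1: a ledge produces a large set of jumps.* For $m(t)=M(t,z)$, define
$$\mathcal E_x=\frac1x\iint_{[0,T]^2}\frac{\mathbf 1\{|m(t)-m(t')|\le x\}}{|t-t'|^\sigma}\,dt\,dt',\qquad\mathcal E=\liminf_{k\to\infty}\mathcal E_{1/k}.$$
Fatou's lemma and Lemma 2 give, at $z=0$,
$$\mathbb E[\mathcal E;\,0\text{ is a ledge}]\lesssim\ell^{1-V}T^{2-H-\sigma}.$$
Call a ledge *fine* if $\mathcal E\le\Lambda^{A'}T^{2-H-\sigma}$. For large $A'$, Markov's inequality and Lemma 3 give
$$\mathbb E[w(0);\,0\text{ is not a fine ledge}]\le2\ell/\Lambda. \tag{14}$$

We now use a slicing argument of Mattila's type [15]. Let $J_{a,x}=\{t\in[0,T]:|m(t)-a|\le x/2\}$. Testing its capacity with normalized Lebesgue measure gives
$$|J_{a,x}|^2\le\operatorname{Cap}J_{a,x}\iint_{J_{a,x}^2}|t-t'|^{-\sigma}dt\,dt'.$$
Take square roots, integrate over $a$, and use $\int|J_{a,x}|da=xT$. Cauchy–Schwarz yields $\int\operatorname{Cap}J_{a,x}\,da\ge T^2/\mathcal E_x$. At a fine ledge, the limit $x\to0$ gives
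$$\int\operatorname{Cap}m^{-1}(a)\,da\ge\Lambda^{-A'}T^{H+\sigma}.$$
The integrand is at most $T^\sigma$, and the range of $m$ has length at most $2\Lambda^3T^H$. Hence the capacity is at least $\Lambda^{-A'-4}T^\sigma$ on a set of levels of measure $\gtrsim T^H$.

A function has only countably many local minimum values. At any other level $a$, every point of $m^{-1}(a)$ is a limit of points where $m<a$. By (9), $y_a$ oscillates by at least $\lambda$ in every neighborhood of that point.

Call a closed window of length $T$ *good for $a$* if it contains a compact set of capacity at least $\Lambda^{-A'-4}T^\sigma$, at each point of which $y_a$, restricted to the window, has local oscillation at least $\lambda$. We have shown that a fine ledge $z$ makes $[0,T]$ good for a set of levels of measure $\gtrsim T^H$. These levels lie within $\delta$ of $M(0,z)$ and satisfy $\min_{[0,T]}y_a\in(z-\ell,z]$.

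*Step 2: good levels are plentiful.* Let $T^{H/2}\le b\le1$. We claim that, with probability tending to 1,
$$|\{a\in[-b,b]:[0,T]\text{ is good for }a\}|\gtrsim b. \tag{15}$$

With probability tending to 1, all levels $|a|\le b/4$ satisfy $|y_a(0)|\le\Lambda$, and (4) gives $|M(0,z)|\le b/2$ for $y_a(0)\le z<y_a(0)+\ell$. Since $w(z)=|\{a:z-\ell<y_a(0)\le z\}|$, it follows that
$$\int w(z)\mathbf 1\{|M(0,z)|\le b/2\}\,dz\ge b\ell/2 .$$
By (6) and (14), the heights that are not fine ledges contribute at most $2b\ell/\Lambda$ in mean. So, with probability tending to 1, the fine ledges contribute at least $b\ell/4$. They then occupy a length $\gtrsim b\ell^{1-V}$.

Each of them supplies good levels in $[-b,b]$ of measure $\gtrsim T^H\approx\ell^V$. A given level is supplied by a set of heights of length at most $\ell$. Fubini's theorem proves (15).

*Step 3: passage to the level zero.* Fix an integer $n_0\ge1+Q/2$ and put
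$$R=T\lceil T^{H/(2n_0)-1}\rceil,\qquad b=R^{n_0},\qquad n=\lceil\Lambda^{A''}\rceil .$$
For $1\le i\le n$, let $B_i=[(2i-1)R,2iR]$, with center $v_i$, and set
$$\phi_i(t,z)=b\,\psi((t-v_i)/R)\,\psi(z/2\Lambda).$$
By (1), $\|\phi_i\|$ is bounded by a constant times the Sobolev norm of order $n_0$. Thus $\|\phi_i\|^2\le CR\Lambda$, and (7) applies for small $T$.

Use primes for quantities computed from $X'$. With probability tending to 1, all $|b\xi_i|\le1$, and $|X(t,z)|\le|z|/2$ for $t\in[0,1]$ and $|z|\ge\Lambda$. The relevant first passages then lie in $[-\Lambda,\Lambda]$, where $\phi_i=b$ on $B_i$. Therefore
$$y_a(t)=y'_{a-b\xi_i}(t),\qquad t\in B_i,\ |a|\le b. \tag{16}$$

Divide $B_i$ into $R/T$ windows, and let $f_i(a)$ be the fraction that are good for $a$. By (15), stationarity and Markov's inequality, $\int_{-b}^bf_i\gtrsim b$ with probability tending to 1, uniformly in $i$. When $|\xi_i|\le1$, Eq. (16) turns this into
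$$\int_{-2b}^{2b}f_i'(a)\,da\gtrsim b. \tag{17}$$
Since $\xi_i$ is independent of $X'$, (17) itself holds with probability tending to 1.

As $0\le f_i'\le1$, Eq. (17) implies
$$\mathbb P\big(f_i'(-b\xi_i)\ge p\,\big|\,X'\big)\ge p,\qquad p=\Lambda^{-C},$$
where $C$ does not depend on $A''$. With probability tending to 1, this holds for at least half of the indices. The events are independent given $X'$, so they all fail with probability at most $(1-p)^{n/2}+o(1)$. This tends to zero if $A''>C$.

Put $L=(2n+1)R$. Call a block $[jL,(j+1)L]$ *rich* if it contains at least $pR/T$ non-overlapping windows that are good for level 0 and lie at distance at least $R$ from its ends. We have proved that a block is rich with probability tending to 1.

For each rational $\sigma$, choose a sequence $T\to0$ with summable failure probabilities. Almost surely, along each of these sequences, the proportion of non-rich blocks tends to zero in every bounded interval. We fix such a realization. The rest of the argument is deterministic, so it applies to all $\gamma$ at once.

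Every interval contains a good window, and hence a set of discontinuities of dimension at least $\sigma$. With (13), this gives $h(0)=1-H$.

*Step 4: measures on rich blocks.* Fix $0<\gamma<H/V$ and $1-H<\chi<1-H+V\gamma$. Put $r=\lambda^{1/\gamma}/3$, so that $r<T$.

On the compact set of a good window, choose a probability measure with $I_\sigma\lesssim T^{-\sigma}$. Convolve it with the uniform law on $[-r,r]$. Every point in the resulting support lies in an interval of length $3r$ on which $y$ oscillates by at least $(3r)^\gamma$.

After convolution, the kernel $|t|^{-\chi}$ is bounded by
$$C\max(|t|,r)^{-\chi}\le Cr^{\sigma-\chi}|t|^{-\sigma}.$$
The new measure therefore has
$$I_\chi\lesssim T^{-\sigma-(\chi-\sigma)H/(V\gamma)}.$$
For rational $\sigma$ close enough to $1-H$, this is at most $T^{-\chi'}$ for some $\chi'<1$.

Average these measures over the $k\ge pR/T$ good windows of a rich block, and call the result $\nu$. Mutual energies of neighboring windows are bounded by Cauchy–Schwarz, and those of other pairs by their distances. Hence
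$$I_\chi(\nu)\le\frac Ck\Big(T^{-\chi'}+\sum_{j=1}^k(jT)^{-\chi}\Big),\qquad L\,I_\chi(\nu)\lesssim T^{1-\chi'}+R^{1-\chi}.$$
In particular, uniformly over rich blocks,
$$L\,I_\chi(\nu)\to0. \tag{18}$$

*Step 5: iteration.* This step follows the energy method for sets with large intersections [16]. Choose $1-H<\chi_j\uparrow1-H+V\gamma$. Start from the uniform measure $\nu_0$ on any compact interval. Suppose that $\nu_{j-1}$ has bounded density and that its support is a finite union of closed intervals.

Keep the rich blocks contained in that support. Redistribute the mass of each according to its measure from Step 4, taken with $\chi=\chi_j$. Discard the remaining mass and normalize. The new measure again has bounded density, and its support is again a finite union of closed intervals.

As $T\to0$, the discarded mass tends to zero. For $i\le j$, pairs of points in equal or adjacent blocks contribute $o(1)$ to the $\chi_i$-energy, by (18) and Cauchy–Schwarz. For other pairs, redistribution changes the distance by at most a factor of 3 and by at most $2L$. By dominated convergence, their contribution is at most $I_{\chi_i}(\nu_{j-1})+o(1)$.

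We can thus choose $T<1/j$ so that the new measure $\nu_j$ satisfies
$$I_{\chi_i}(\nu_j)\le I_{\chi_i}(\nu_{j-1})+2^{-j},\qquad i\le j.$$
By lower semicontinuity, a weak limit point of $(\nu_j)$ has finite $\chi_i$-energy for every $i$. The supports are nested, so it is carried by $\{\gamma(t)\le\gamma\}$.

By (13), $\{\gamma(t)<\gamma\}$ is a countable union of sets of dimension below $1-H+V\gamma$, and so has zero mass. The limit measure is therefore carried by $\{\gamma(t)=\gamma\}$, which must have dimension at least $1-H+V\gamma$. This proves (e).

### G. The second scaling regime

Put $\Delta X=X(\tau,0)-X(0,0)$ and
$$W_t=\sup_z\big(|X(t,z)-X(t,0)|-|z|/2\big),\qquad W=1+W_0+W_\tau .$$
By (3) and stationarity, every moment of $W$ is bounded uniformly in $\tau$ and $\kappa$.

Let $y_a(0)\in(-1,0]$. The identity $y_a(t)=a-X(t,y_a(t))$ gives $|\Delta y_a+\Delta X|\le W+|\Delta y_a|/2$. By (5), with $w=w_1(0)$,
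$$(2/3)^q\,\mathbb E\big[w(|\Delta X|-W)_+^q\big]\le S_q(\tau)\le2^q\,\mathbb E\big[w(|\Delta X|+W)^q\big].$$
Here $\mathbb Ew=1$ and $\mathbb Ew^2\le C$. The upper bound in (f) follows from Cauchy–Schwarz.

For $\tau\le\kappa^{-1/H}$, integrate (1) over $1\le\omega\tau\le2$ and $|k|\le\tau^{-H/V}$. This shows that the Gaussian part of $\Delta X$ has variance at least $c\tau^{2H}$. Hence
$$\mathbb P\big(|\Delta X|-W<\eta\tau^H\big)\le C\eta+\frac C{\eta\tau^H}.$$
Choose $\eta$ small and then $\tau_1$ large. By Cauchy–Schwarz, the complementary event carries at least half of $\mathbb Ew$. This gives the lower bound and completes the proof of the Theorem. ∎

## IV. Conclusions

The exponents have a simple interpretation. A nearly saturated patch below the main cloud switches on and off at a set of times of dimension $1-H$. Each switch moves the reported base across the clear gap above the patch. Large gaps control all moments of order above $V$, and the distribution of gap sizes produces the continuum of local exponents. A multifractal CBH is therefore not, by itself, evidence of a multiplicative cascade. The signal can also be strictly stationary while showing $1<\beta<2$ at short lags.

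The table compares the published values with the predictions for $H=1/3$. No parameter is fitted.

| Quantity | Base linear in $X$ | Present model | Continental record [1] |
|---|---|---|---|
| $\beta$ | 5/3 | 4/3 | $1.33\pm0.06$ (smoothed), $1.46\pm0.08$ (raw) |
| $\alpha$ | 1/3 | 1/6 | 0.18, then 0.13 beyond 55 min |
| Smallest $\gamma$ | 1/3 | 0 | about 0 |
| $h(0)$ | absent | 2/3 | 0.70 |
| $H_1$ | 1/3 | 1/3 | $0.21\pm0.02$ |
| $C_1$ | 0 | 1/3 | 0.10 |
| Most common $\gamma$ | 1/3 | $1/(3V)$ | about 0.21 |

The first four rows favor the first-passage description, although they are not independent tests. The marine values [2], $\beta=1.28$ and 1.49 with $\alpha=0.21$ and 0.24, also lie below the linear prediction.

The last three rows are not reproduced. The spectrum of the continental record is flat at periods below 15 min [3]. A noise component of this kind could lower those exponents, but we have not tested that explanation.

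Two further limits apply to the comparison. First, it requires $T_*$ to be about an hour or more, which calls for strongly layered humidity structure. Second, the observed crossover lowers $\alpha$, whereas the crossover in part (f) raises the second-order exponent. The observed one may instead mark the approach to the outer scale, since range (f) disappears when $\kappa$ is of order 1.

In summary, taking the lowest saturated point turns a monofractal field into a multifractal signal, whose exponents are given exactly by $H$ and $V$. Part (a) offers a direct test: the tail exponent of the CBH jumps should equal the vertical roughness exponent of the supersaturation, which can be measured independently.
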